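\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ce}{\mathrm{ce}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\title{Conformally equivariant quantization:\\ All weights and all orders}
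\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose into indecomposable $\mathrm{o}(p+1,q+1)$-modules the space of differential operators between tensor densities on a conformally flat manifold, for all weights and all $n=p+q\geq2$, and we classify these spaces up to isomorphism. Each summand is built from at most four modules of symbols. The same results hold for formal pseudodifferential operators of any complex order. In Riemannian signature and for $n\geq3$, we deduce exactly when classical symbols admit a conformally equivariant quantization. In odd dimensions the decomposition extends to all conformal manifolds.
\end{abstract}

\section{Introduction}

A quantization turns functions on a cotangent bundle into operators on the base. If it is required to commute with conformal transformations, its existence becomes a question of representation theory: is a certain filtered module isomorphic to its graded module? When the answer is negative, one would like to know what the filtered module is.

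\subsection{The problem at resonant weights}

Let $\cD_{\la,\mu}$ be the space of differential operators from $\la$-densities to $\mu$-densities, and $\cS_\de$ its space of symbols, where $\de=\mu-\la$. Duval, Lecomte and Ovsienko \cite{DLO} proved that, for $\de$ outside a countable set, there is a unique conformally equivariant isomorphism $\cS_\de\to\cD_{\la,\mu}$ preserving principal symbols. Curved versions were obtained in \cite{MR,CS}, and \v{S}ilhan \cite{Sil} reduced the set of excluded $\de$. Michel \cite{Mic} then determined, in the flat case, all weights for which the quantization exists or is unique.

These results decide whether the order filtration splits. They do not describe $\cD_{\la,\mu}$ when it does not, and at a critical $\de$ this happens for all but finitely many $\la$. They are also confined to polynomial symbols. Our purpose is to remove both restrictions.

The models for such a result are projective. On the line, pseudodifferential operators were quantized in \cite{CMZ}, and the resonant modules are understood; see \cite{Con} and, for the dual problem on Verma modules, \cite{Mur}. Conley and Grantcharov \cite{CG} decomposed the $\mathrm{sl}(n+1)$-modules of differential operators on densities. Their summands contain at most two modules of symbols, and we borrow their use of Jordan blocks of the Casimir operator. In the conformal case the dual problem concerns the tensor product of two scalar generalized Verma modules. Somberg \cite{Som} studies it for generic parameters and leaves its structure at special parameters open.

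\subsection{Quantizing at all weights}

Section \ref{Defs} labels the irreducible bundles of symbols by points of a plane lattice and defines a graph on this lattice. The main theorems are stated in Section \ref{Main}: the indecomposable summands correspond to the connected components of the graph.

Section \ref{Univ} contains the method. The weights enter the conformal action only through one quadratic polynomial, and they do so multiplicatively. It is therefore enough to decompose one module that does not involve the weights. The result can then be specialized to any weights, with no denominators to vanish. The theorems are proved in Section \ref{Proofs}, and Section \ref{Ex} gives examples.

\section{Definitions and notation}\label{Defs}

We write $\bN=\{0,1,\dots\}$, $\bN_+=\{1,2,\dots\}$ and, for $\la,\mu\in\bC$,
\begin{equation}\label{par}
h=\frac n2,\qquad d=n(\mu-\la),\qquad t=n(\la+\mu-1),\qquad
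a=\frac{d-t}2,\qquad b=\frac{d+t}2 .
\end{equation}
Thus $a=h-n\la$ and $b=h-n(1-\mu)$.

\subsection{Operators on tensor densities}

Let $\bR^n$ carry the flat metric of signature $(p,q)$, $n\geq2$. The Lie algebra $\fg=\mathrm{o}(p+1,q+1)$ is spanned by the subalgebra $\ce$ of translations, rotations and dilations, and by the inversions $\bar X_i=x_jx^j\partial_i-2x_ix^j\partial_j$. Put $R=\xi_i\xi^i$, $E=\xi_i\partial_{\xi_i}$ and $T=\partial_{\xi_i}\partial_{\xi^i}$. We identify an operator with its full symbol by $\partial_i\mapsto\xi_i$, and denote by $L_X$ the Lie derivative of symbols of weight $\de$. By the composition formula (see \cite[\S2.6]{DLO}), $X\in\ce$ acts on operators by $L_X$, while $\bar X_i$ acts by
\begin{equation}\label{act}
L_{\bar X_i}+B_i,\qquad B_i=-\xi_iT+2(E+n\la)\partial_{\xi^i}.
\end{equation}

Fix $\nu\in\bC$. Consider formal series of terms $c(x)R^sH(\xi)$, where $c$ is smooth, $s\in\nu+\bZ$, and $H$ is a homogeneous harmonic polynomial of degree $\ell$. We require the degree $k=2s+\ell$ to be bounded above in $2\nu+\bZ$, and each degree to involve finitely many $\ell$. These formal pseudodifferential operators form a $\fg$-module $\Psi^\nu_{\la,\mu}$, with the same formula (\ref{act}). It contains $\cD_{\la,\mu}$ when $\nu=0$.

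\subsection{The lattice of symbols}

We give $R^sH$ the \emph{label} $\al=(u,v)=(m+y,m-y)$, where
\begin{equation}\label{label}
m=k+h-d,\qquad y=\ell+h-1 .
\end{equation}
Equivalently, $u=2(s+y)+1-d$ and $v=2s+1-d$. For $n=2$ we factor $R=\xi_+\xi_-$ over $\bC$, and take $H=\xi_+^\ell$ with $\ell\in\bZ$. The set $\Lambda$ of labels is a coset of $(2\bZ)^2$ on which $u-v\equiv n \pmod 2$, restricted to $u-v\geq n-2$ if $n\geq3$.

The symbols with label $\al$ form a module $\cS_\al$ for the Lie derivative. It consists of the sections of an irreducible bundle, and it depends on $\al$ only, because $R$ is an invariant symbol of weight $2/n$.

Write $\be\leq\al$ if $\al-\be\in(2\bN)^2$. The intervals $[\be,\al]\subset\Lambda$ are finite. All our maps are matrices $A$ of differential operators $A_{\al\be}:\cS_\al\to\cS_\be$; by Peetre's theorem, this only asks the entries to be local. We call $A$ \emph{triangular} if $A_{\al\be}=0$ unless $\be\leq\al$. We call it \emph{equivariant} if it commutes with $\fg$ and with the linear isometries (of determinant $1$ if $n=2$). Such a map is defined on every manifold with a flat $G$-structure, where $G=\mathrm{O}(p+1,q+1)$, or $G=\mathrm{SO}(p+1,q+1)$ if $n=2$.

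The action (\ref{act}) is triangular (Lemma \ref{factor}). Call $I\subset\Lambda$ \emph{convex} if it contains $[\be,\al]$ whenever it contains $\al$ and $\be$. Restricting the matrices of the action to a convex set $I$ defines a subquotient $\Psi^I_{\la,\mu}$. For instance, $\cD_{\la,\mu}$ corresponds to $\nu=0$ and
$$
I_\cD=\{(u,v)\in\Lambda\mid u+d\geq1,\ v+d\geq1\}.
$$
All quotients of two terms of the order filtration are also of this form.

\subsection{Links, blocks and clusters}

For $\be=(u',v')\leq\al=(u,v)$, let $J_{\al\be}$ be the list
$$
u-1,\ u-3,\ \dots,\ u'+1,\qquad v-1,\ v-3,\ \dots,\ v'+1,
$$
and put
\begin{equation}\label{f}
f(\tau)=(\tau+d)(\tau+t),\qquad f_{\al\be}=\prod_{\tau\in J_{\al\be}}f(\tau).
\end{equation}

\begin{defi}
A \emph{link} is an arrow $\al\to\be$, with both ends in $\Lambda$, of one of the following types:
$$
\begin{array}{c|l|l|l}
&\al\to\be&\text{condition}&J_{\al\be}\\ \hline
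\mathrm G&(u,v)\to(u,-v)&v\in\bN_+&v-1,v-3,\dots,1-v\\
\mathrm D&(u,v)\to(-u,v)&u\in\bN_+&u-1,u-3,\dots,1-u\\
\mathrm L&(u,v)\to(-v,-u)&n\geq3,\ m\in\bN_+,\ v\notin\bN_+&\pm(u-1),\pm(u-3),\dots,\pm(1-v)
\end{array}
$$
The link is \emph{cut} if $f_{\al\be}=0$, that is, if $d$ or $t$ occurs in $J_{\al\be}$. A \emph{block} is a connected component of the graph of all links. A \emph{cluster} of $I$ is a connected component of the graph of uncut links on $I$.
\end{defi}

The letters stand for gradient, divergence and Laplacian. A block has at most four elements, and at most two if $n$ is odd (Lemma \ref{blocks}).

\section{Main results}\label{Main}

To each cluster $K$ we attach in Section \ref{Diag} a module $\cE_K$ with underlying space $\bigoplus_{\al\in K}\cS_\al$. It depends on the set $K$ only, and $\cE_{\{\al\}}=\cS_\al$. The proofs are deferred to Section \ref{Proofs}.

\subsection{Differential operators}

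Let $\cR=\bN_+\cup(h+\bN)$. We call $(\la,\mu)$ \emph{exceptional} if $a$ and $b$ both belong to $\cR$. Each $\de$ has finitely many exceptional pairs, since $a+b=n\de$.

\begin{thm}\label{ThmD}
Let $n\geq2$ and let the weights be arbitrary.

(i) We have $\cD_{\la,\mu}\cong\bigoplus_K\cE_K$, where $K$ runs over the clusters of $I_\cD$. Each $\cE_K$ is indecomposable.

(ii) We have $\cD_{\la,\mu}\cong\cD_{\la',\mu'}$ if and only if $\mu-\la=\mu'-\la'$ and one of the following holds: neither pair is exceptional, or $(\la',\mu')$ equals $(\la,\mu)$ or $(1-\mu,1-\la)$.
\end{thm}

\subsection{General formulation. Arbitrary orders}

\begin{thm}\label{ThmGen}
Let $n\geq2$. There are differential operators $Q_{\al\be}$ for $\be\leq\al$, with $Q_{\al\al}=\Id$, and $N_{i,\al\be}$ for $\be<\al$ in the same block, which do not depend on the weights and have the following properties for all $\la,\mu,\nu$ and all convex $I\subset\Lambda$.

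(i) (Existence.) The matrix $(f_{\al\be}Q_{\al\be})_{\al,\be\in I}$ is an equivariant isomorphism onto $\Psi^I_{\la,\mu}$ from the space of symbols with labels in $I$, on which $X\in\ce$ acts by $L_X$ and $\bar X_i$ acts by
\begin{equation}\label{normal}
L_{\bar X_i}+(f_{\al\be}N_{i,\al\be})_{\al,\be\in I}.
\end{equation}

(ii) (Uniqueness.) It is the only such isomorphism preserving principal symbols if and only if $I$ contains no link.

(iii) (Decomposition.) We have $\Psi^I_{\la,\mu}\cong\bigoplus_K\cE_K$, where $K$ runs over the clusters of $I$ and the sum is completed to formal series. Each $\cE_K$ is indecomposable.

(iv) (Classification.) We have $\Psi^I_{\la,\mu}\cong\Psi^{I'}_{\la',\mu'}$ if and only if $I=I'$ and the two pairs of weights cut the same links of $I$.
\end{thm}

The main theorem of \cite{DLO} falls under the case where $I=I_\cD$ contains no link.

\begin{cor}\label{CorOne}
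Let $\al\in I$. There is an equivariant map $A:\cS_\al\to\Psi^I_{\la,\mu}$ with $A_{\al\al}=\Id$ if and only if every link of $I$ starting at $\al$ is cut. If there is no such link, the map is unique.
\end{cor}

For differential operators, such a criterion is due to Michel \cite{Mic}.

\subsection{Classical symbols}

Assume that the metric is Riemannian. A \emph{classical symbol of order} $k\in\bC$ is a smooth $\de$-density-valued function on $T^*M\setminus0$ which is positively homogeneous of degree $k$. A \emph{quantization} of these symbols is a linear, local and continuous right inverse of the principal symbol map. Its values are classical pseudodifferential operators of order $k$ from $\la$-densities to $\mu$-densities, modulo smoothing operators. The usual convention $\partial_j\mapsto\sqrt{-1}\,\xi_j$ only multiplies each homogeneous term by a constant.

\begin{thm}\label{ThmCl}
Let $n\geq3$ and $m=k+h-d$. An equivariant quantization of classical symbols of order $k$ exists as follows:
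$$
\begin{array}{l|l}
m\in\bN_+&\text{never}\\
n\text{ odd and }m=h&\text{if and only if }dt=0\\
n\text{ odd and }m\in h+\bN_+&\text{if and only if }\{d^2,t^2\}=\{0,1\}\\
m\in1-h-\bN&\text{if and only if }\{d^2,t^2\}=\{0,1\}\\
\text{all other }m&\text{always.}
\end{array}
$$
It is unique in the last case, and in no other.
\end{thm}

Setting $d=0$ gives the following.

\begin{cor}
Let $n\geq3$ and $\la=\mu$. Classical symbols of order $0$ have an equivariant quantization if and only if $n$ is odd. Classical symbols of all integer orders have one if and only if $n$ is odd and $\la=(n\pm1)/(2n)$.
\end{cor}

\subsection{Curved manifolds}

A construction on conformal manifolds is \emph{natural} if it is given by universal local formulas in a metric and depends only on the conformal class.

\begin{thm}\label{ThmCurved}
Let $n\geq3$. The modules $\cE_K$ extend to natural spaces $\cE_K(M)$ on all conformal manifolds $M$, filtered with quotients $\cS_\al(M)$, $\al\in K$.

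(i) If $n$ is odd, the decompositions of $\cD_{\la,\mu}$ and $\Psi^\nu_{\la,\mu}$ extend to natural isomorphisms with $\bigoplus_K\cE_K(M)$, for all weights. The table of Theorem \ref{ThmCl} also gives the existence of natural quantizations of classical symbols.

(ii) If $n$ is even, the decomposition of $\cD_{\la,\mu}$ extends in this way for every non-exceptional pair. It does not when $a=b\in h+\bN_+$.
\end{thm}

\begin{rmk}
On curved manifolds of even dimension we do not settle the other exceptional pairs, nor the pseudodifferential case.
\end{rmk}

\section{A module independent of the weights}\label{Univ}

\subsection{Factorization of the action}

For a triangular matrix $A$, put $A^f=(f_{\al\be}A_{\al\be})$. Since $f_{\al\al}=1$ and $f_{\al\be}f_{\be\ga}=f_{\al\ga}$, this operation fixes diagonal matrices and satisfies
\begin{equation}\label{hom}
(AA')^f=A^fA'^f .
\end{equation}
Restriction of triangular matrices to a convex set is multiplicative as well.

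Let $\theta_i$ denote multiplication by $\xi_i/R$.

\begin{lem}\label{factor}
The operator $\theta_i$ maps $\cS_{(u,v)}$ into $\cS_{(u,v-2)}\oplus\cS_{(u-2,v)}$, and $B_i=\theta_i^f$.
\end{lem}

\begin{proof}
We have $T(R^sH)=4s(s+y)R^{s-1}H$. Hence $\xi_iH=H'+RH''$, where $H''=\partial_{\xi^i}H/(2y)$ and $H'$ are harmonic. Therefore $\theta_i(R^sH)=R^{s-1}H'+R^sH''$, and these terms have labels $(u,v-2)$ and $(u-2,v)$. On the other hand, (\ref{act}) gives
\begin{align*}
B_i(R^sH)&=4s(s-a)R^{s-1}\xi_iH+2(2s+y-a)R^s\partial_{\xi^i}H\\
&=4s(s-a)\,R^{s-1}H'+4(s+y)(s+y-a)\,R^sH''.
\end{align*}
The two coefficients are $f(v-1)$ and $f(u-1)$.

For $n=2$, apply this computation to $H=\xi_\pm^\ell$ with $\ell\geq0$. The sign $-$ exchanges the roles of $u$ and $v$. For $\ell=0$ one has $u=v$ and takes $H''=0$.
\end{proof}

For polynomial symbols, products of these coefficients are the rank-two Pochhammer symbols of Faraut and Kor\'anyi \cite{FK}.

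Let $\cU$ be the space of formal series with labels in $\Lambda$, on which $X\in\ce$ acts by $L_X$ and $\bar X_i$ acts by $L_{\bar X_i}+\theta_i$. The $\theta_i$ commute, and they transform like the $\bar X_i$ under rotations and dilations. So the fibre at $x=0$ is a module over the isotropy algebra $\mathfrak p$, and $\cU$ is the $\fg$-module induced from it. It depends on $\Lambda$ only. By Lemma \ref{factor}, the operation $A\mapsto A^f$ turns the action on $\cU$ into the action on $\Psi^\nu_{\la,\mu}$.

\subsection{Infinitesimal characters}

\begin{lem}\label{blocks}
For $\al,\be\in\Lambda$, the modules $\cS_\al$ and $\cS_\be$ have the same infinitesimal character if and only if $\al$ and $\be$ lie in the same block. A block is a point, a single link, a square $\{(\pm U,\pm V)\}$ with $n=2$, or a chain
\begin{equation}\label{chain}
(U,V)\xrightarrow{\ \mathrm G\ }(U,-V)\xrightarrow{\ \mathrm L\ }(V,-U)\xrightarrow{\ \mathrm D\ }(-V,-U)
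\end{equation}
with $n\geq4$ even, $V\in\bN_+$ and $U-V\geq n-2$.
\end{lem}

\begin{proof}
The Harish-Chandra parameter of the induced module $\cS_\al$ is the vector $(m,y,h-2,h-3,\dots)$ with $\lfloor h\rfloor+1$ entries. For $n=2$, its Weyl orbit is determined by the ordered pair $(u^2,v^2)$, and the lemma follows.

For $n\geq3$, the orbit is determined by the unordered pair $\{m^2,y^2\}$, or equivalently by $\{u^2,v^2\}$. Here we use that the last entry is $0$ when $n$ is even. Since $y>0$ on $\Lambda$, the other labels with the same character are among
$$
(u,-v),\quad(-u,v),\quad(-v,-u),\quad(v,-u),\quad(-v,u).
$$
Congruence with $(u,v)$ modulo $(2\bZ)^2$ requires $u,v\in\bZ$ for the first two, $m\in\bZ$ for the third, and $m\in\bZ$ with $n$ even for the last two.

If $n$ is odd, the conditions $u,v\in\bZ$ and $m\in\bZ$ exclude each other. Moreover, at most one of the first two candidates has positive $y$. We obtain a point or a link.

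If $n$ is even, all the conditions mean $u,v\in\bZ$. Let $U\geq V$ be the numbers $|u|,|v|$. The labels in question are those terms of (\ref{chain}) that lie in $\Lambda$. The middle terms have $2y=U+V$ and the outer ones have $2y=U-V$. If $V=0$ or $U-V<n-2$, only the middle terms remain, and they coincide or form an L-link. Otherwise we get the whole chain.
\end{proof}

Since $\Lambda$ is countable, we can fix a $G$-invariant element $z$ of the enveloping algebra whose scalar values $z_\al$ on the $\cS_\al$ separate the blocks. A generic linear combination of the elements acting by $u^2+v^2$ and $u^4+v^4$ will do (by $u^2$ and $v^2$ if $n=2$).

\subsection{Block diagonalization}\label{Diag}

\begin{pro}\label{blockdiag}
There is a triangular matrix $Q$ with $Q_{\al\al}=\Id$, commuting with $\ce$ and the linear isometries, such that
$$
Q^{-1}(L_{\bar X_i}+\theta_i)Q=L_{\bar X_i}+N_i,
$$
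where $N_{i,\al\be}=0$ unless $\be<\al$ and $\al,\be$ lie in the same block.
\end{pro}

\begin{proof}
The element $z$ acts on $\cU$ by a triangular matrix $Z$ with diagonal entries $z_\al$. On the subquotient defined by a finite convex set $I$, we have $\prod_{\al\in I}(Z-z_\al)=0$. So the projectors onto the generalized eigenspaces are polynomials in $Z$. Their $(\al,\be)$ entries are the same for all $I\supset[\be,\al]$. We thus obtain, on $\cU$, mutually orthogonal equivariant triangular projectors $\Pi_\Omega$, indexed by the blocks $\Omega$.

The diagonal part of $\Pi_\Omega$ is the projector $\pi_\Omega$ onto $\bigoplus_{\al\in\Omega}\cS_\al$. Put $Q=\sum_\Omega\Pi_\Omega\pi_\Omega$. This matrix has identity diagonal, so it is invertible. It commutes with $\ce$ and the linear isometries, which act diagonally. Finally $Q\pi_\Omega=\Pi_\Omega Q$, so the conjugated action commutes with every $\pi_\Omega$.
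\end{proof}

\begin{defi}
Let $K$ be a subset of a block, convex within that block. Then $\cE_K$ is the space $\bigoplus_{\al\in K}\cS_\al$, on which $X\in\ce$ acts by $L_X$ and $\bar X_i$ acts by the restriction of $L_{\bar X_i}+N_i$ to $K$.
\end{defi}

\subsection{The Casimir operator along a link}

By \cite[\S\S4.3--4.4]{DLO}, the Casimir operator on symbols is $RT+2(1+d-n-E)E-d(d-n)$, and its terms containing inversions are $-\frac12(X^i\bar X_i+\bar X_iX^i)$, where $X_i=\partial_i$. Hence the Casimir operator of $\cU$ is
\begin{equation}\label{cas}
\cC=\ga-\Theta,\qquad \Theta=\theta_i\partial^i,\qquad
\ga|_{\cS_\al}=\ga_\al=h^2+(h-1)^2-\tfrac12(u^2+v^2).
\end{equation}

\begin{pro}\label{jordan}
For every link $\al\to\be$, the Casimir operator of $\cE_{\{\al,\be\}}$ is $\ga_\al+\Delta_{\al\be}$, where $\Delta_{\al\be}:\cS_\al\to\cS_\be$ is equivariant and nonzero.
\end{pro}

\begin{proof}
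Only the non-vanishing needs proof. We work in the subquotient of $\cU$ defined by $[\be,\al]$. This interval meets the block in $\{\al,\be\}$. So $\cE_{\{\al,\be\}}$ is a direct summand, and it contains the submodule $\cS_\be$. It suffices to find $e$ such that $(\cC-\ga_\al)e$ is a nonzero element of $\cS_\be$, since $e$ can then be projected to the summand.

For $n\geq3$ we use plane waves. Fix $\eta\in\bC^n$ with $\eta\cdot\eta=1$ and a nonzero null vector $\zeta\perp\eta$. Let $Y_r$ be the harmonic part of $(\eta\cdot\xi)^r(\zeta\cdot\xi)^\ell$. It is $(\zeta\cdot\xi)^\ell$ times the homogenized monic Gegenbauer polynomial of degree $r$ and index $y=\ell+h-1>0$. Thus
\begin{equation}\label{geg}
(\eta\cdot\xi)Y_r=Y_{r+1}+\rho_rRY_{r-1},\qquad
\rho_0=0,\qquad \rho_r=\frac{r(r+2y-1)}{4(r+y)(r+y-1)}>0\quad(r\geq1).
\end{equation}
On symbols whose dependence on $x$ is $\exp(\eta\cdot x)$, the operator $\Theta$ is multiplication by $(\eta\cdot\xi)/R$. We omit the powers of $R$, which are fixed by the labels.

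\emph{Links G and D.} Put $w=v$ for a G-link and $w=u$ for a D-link. The interval is a segment $\al=\al_0>\dots>\al_w=\be$, and $\ga_{\al_j}-\ga_\al=2j(w-j)$. There is $\sigma\in\cS_\al$ with $\Theta^w\sigma\neq0$. For $n\geq3$ this follows from (\ref{geg}), where for a D-link we use the family $Y_r$ with $Y_0=1$. For $n=2$, the operator $\Theta$ acts along the segment as the derivative in a fixed complex null direction. Put $c_0=1$ and $c_j=c_{j-1}/(2j(w-j))$. Then $e=\sum_{j<w}c_j\Theta^j\sigma$ satisfies
$$
(\cC-\ga_\al)e=-c_{w-1}\Theta^w\sigma\neq0 .
$$

\emph{Link L.} Here $\be=(u-2m,v-2m)$. Let $\ell$ be the harmonic degree of $\al$. For $0\leq i\leq j\leq m$, put $e_{ij}=\exp(\eta\cdot x)Y_{j-i}\in\cS_{(u-2i,v-2j)}$, and let $e_{ij}=0$ for other indices. By (\ref{cas}) and (\ref{geg}),
$$
(\cC-\ga_\al)e_{ij}=\big(2i(u-i)+2j(v-j)\big)e_{ij}-e_{i,j+1}-\rho_{j-i}\,e_{i+1,j}.
$$
Write $r=j-i$ and $(x)_i=x(x+1)\cdots(x+i-1)$. For $0\leq i<m$ and $i\leq j\leq m$, set
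$$
c_{ij}=\frac{(-2)^{-i-j}}{4^i\,i!\,r!\,(y+r+1)_i\,(1-v)_j\,(1-m)_i},
$$
and let $c_{ij}=0$ for other indices. These coefficients are modelled on the Bessel series of \cite{FK}. They are finite and nonzero because $v\notin\bN_+$ and $i<m$. In the stated range, including the cases $r=0$ and $i=0$, we have
$$
\frac{c_{i,j-1}}{c_{ij}}=\frac{2(v-j)\,r(y+j)}{y+r},\qquad
\frac{\rho_{r+1}c_{i-1,j}}{c_{ij}}=\frac{2(m-i)\,i(r+2y)}{y+r}.
$$
Since $r(y+j)=j(y+r)-iy$ and $v-j=(m-i)-(y+r)$, these two numbers add up to $2i(u-i)+2j(v-j)$. Therefore, for $e=\sum c_{ij}e_{ij}$, all terms with $i<m$ cancel, and
$$
(\cC-\ga_\al)e=-\rho_1c_{m-1,m}\,e_{mm}\neq0 .\qedhere
$$
\end{proof}

\section{Proofs of the main theorems}\label{Proofs}

\subsection{Proof of Theorem \ref{ThmGen} and Corollary \ref{CorOne}}\label{ProofGen}

Apply (\ref{hom}) and Lemma \ref{factor} to Proposition \ref{blockdiag}. We get
$$
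(Q^f)^{-1}(L_{\bar X_i}+B_i)\,Q^f=L_{\bar X_i}+N_i^f .
$$
Restriction to $I$ proves (i). For the rest of this subsection all modules are taken in the normal form (\ref{normal}).

\begin{lem}\label{morph}
Let $A:\Psi^I_{\la,\mu}\to\Psi^{I'}_{\la',\mu'}$ be equivariant. Its diagonal entries are scalars, and if $A$ is an isomorphism, then $I=I'$ and these scalars are nonzero. If $I$ and $I'$ lie in the same $\Lambda$, then $A_{\al\be}=0$ unless $\be\leq\al$ in the same block, and
\begin{equation}\label{key}
f_{\al\be}A_{\be\be}=f'_{\al\be}A_{\al\al}
\end{equation}
for every link $\al\to\be$ with $\al\in I$ and $\be\in I'$. Here $f'$ is formed with $\la',\mu'$, and absent entries count as zero.
\end{lem}

\begin{proof}
By invariance under translations and dilations, $A_{\al\be}$ has constant coefficients and is homogeneous of order $m(\al)-m(\be)$. It vanishes unless this number lies in $\bN$. By Schur's lemma, the entries of order zero are diagonal and scalar. Applying this to $A$ and $A^{-1}$ gives the first assertion.

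As $A$ commutes with $z$, it preserves blocks. For $n\geq3$, a block is totally ordered and $m$ decreases strictly along it, so $A$ is triangular. For $n=2$, rotation invariance forces $A_{\al\be}$ to be a monomial in the two null derivatives, with pair of exponents $(\al-\be)/2$. So $A$ is again triangular.

The $(\al,\be)$ entry of the Casimir operator along a link is $f_{\al\be}\Delta_{\al\be}$. Comparing the $(\al,\be)$ entries of $A\cC=\cC'A$, and using $\ga_\al=\ga_\be$ and $\Delta_{\al\be}\neq0$, gives (\ref{key}).
\end{proof}

\emph{Proof of (iii).} Let $\be<\al$ be labels of $I$ in the same block. By Lemma \ref{blocks} and convexity, a directed path of links joins them in $I$, and $f_{\al\be}$ is the product of the factors of these links. It follows that $f_{\al\be}\neq0$ if and only if $\al$ and $\be$ lie in the same cluster. This is clear for a chain; for a square, note that opposite sides have equal factors. So clusters are convex within their blocks, and (\ref{normal}) is a direct sum over the clusters.

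Choose a function $F:\bC\to\bC\setminus\{0\}$ with $F(\tau+1)=f(\tau)F(\tau-1)$ whenever $f(\tau)\neq0$, and put $F_\al=F(u)F(v)$. Within a cluster we have $f_{\al\be}=F_\al/F_\be$. Multiplying $\cS_\al$ by $F_\al$ therefore identifies the summand of a cluster $K$ with $\cE_K$.

By (\ref{key}), an endomorphism of this summand has the same diagonal entry at the two ends of an uncut link. It is thus a scalar plus a nilpotent map, and $\cE_K$ is indecomposable.

\emph{Proof of (iv).} The condition is necessary by Lemma \ref{morph}, and sufficient by (iii).

\emph{Proof of (ii).} We must decide whether (\ref{normal}) has an automorphism other than $\Id$ with identity diagonal. If $I$ contains no link, Lemma \ref{morph} shows that every automorphism is diagonal. If $I$ contains an uncut link, add to $\Id$ the nilpotent part of the Casimir operator on its cluster. If $I$ contains links and all of them are cut, the action is $L_X$, and we can take $\Id+\Delta_{\al\be}$.

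\emph{Proof of Corollary \ref{CorOne}.} If all links starting at $\al$ are cut, then $\cS_\al$ is a submodule of (\ref{normal}). The converse and the uniqueness follow from Lemma \ref{morph}, with source $\Psi^{\{\al\}}_{\la,\mu}=\cS_\al$. \qed

\subsection{Proof of Theorem \ref{ThmD}}

Part (i) is a special case of Theorem \ref{ThmGen}. The set $I_\cD$ determines $d$, since its lowest value of $m$ is $h-d$. For (ii), we therefore fix $d$ and compare the cut links.

By the proof of Lemma \ref{factor}, each factor $f(\tau)$ occurring within $I_\cD$ equals $4c(c-a)$ for some $c\in\cR$. So a link of $I_\cD$ is cut exactly when $t\in J_{\al\be}$, and this requires $a\in\cR$. The list $J_{\al\be}$ is symmetric under $\tau\mapsto-\tau$. Hence exchanging $a$ and $b$, which replaces $(\la,\mu)$ by $(1-\mu,1-\la)$, preserves the set of cut links. In particular, a non-exceptional pair cuts no link.

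It remains to show that an exceptional pair cuts some link, and that the cut links determine $\{a,b\}$. There are three cases, and only the first occurs for even $n$.

\begin{enumerate}
\item Let $a,b\in\bN_+$. Then $t\equiv d\pmod2$ and $|t|\leq d-2$. The G-links of $I_\cD$ start at the values $v\equiv d-1\pmod2$ with $1\leq v\leq d-1$. The least $v$ for which they are cut is $|t|+1$.

\item Let $n$ be odd and $a,b\in h+\bN$. Then $t\equiv d+1\pmod2$ and $|t|\leq d-n$, so no G-link is cut. The D-links start at the values $u\equiv d\pmod2$ with $1\leq u\leq d-n+1$. The least $u$ for which they are cut is $|t|+1$.

\item Let $n$ be odd, $a\in\bN_+$ and $b\in h+\bN$, after exchanging $a$ and $b$ if necessary. For $y=h-1,h,\dots,d-2$, the set $I_\cD$ contains the L-link starting at $(d-1,d-1-2y)$. Its list is $\pm(d-2),\pm(d-4),\dots,\pm(2y+2-d)$. Since $t=d-2a=2b-d$ and $2d$ is odd, this link is cut exactly when $y\leq b-1$. This determines $b$.
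\end{enumerate}

The third case is the only one with $d\notin\bZ$, and the G-links distinguish the first from the second. \qed

\subsection{Proof of Theorem \ref{ThmCl}}

Expand a classical symbol of order $k$ in spherical harmonics. The labels are $\al=(m+y,m-y)$ with $y\in h-1+\bN$. They lie in two lattices, according to the parity of $\ell$.

Restrict an equivariant quantization to $\cS_\al$. Its component of degree $k-j$ and harmonic degree $\ell+\epsilon$ is an $\mathrm O(n)$-invariant operator of order $j$ with constant coefficients. It vanishes unless $|\epsilon|\leq j$ and $\epsilon\equiv j\pmod2$. So the restriction takes values in the module $\Psi^\nu_{\la,\mu}$ whose lattice contains $\al$. By Corollary \ref{CorOne}, all links starting at these labels must be cut. We go through the possibilities.

\begin{itemize}
\item If $m\in\bN_+$, there is an L-link for all large $y$. Its list $\pm(y+m-1),\dots,\pm(y-m+1)$ avoids $d$ and $t$ when $y$ is large enough. So there is no quantization.
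\item If $n$ is odd and $m\in h+\bN$, the links are the G-links with $v=1,\dots,m-h+1$.
\item If $m\in1-h-\bN$, the links are the D-links with $u=1,2,\dots$
\item For all other $m$ there is no link.
\end{itemize}
A link with $v=1$ or $u=1$ is cut when $dt=0$. One with $v=2$ or $u=2$ is cut when $d^2=1$ or $t^2=1$. These two conditions together cut all G-links and D-links. This proves that the conditions of the table are necessary.

Assume now that they hold, so that $m\notin\bN_+$. Corollary \ref{CorOne} gives a quantization $A=\sum_jA_j$ of finite sums of harmonics, where $A_j$ lowers the degree by $j$. We show that each $A_j$ extends continuously. For $\sigma\in\cS_\al$, the element $A\sigma$ is an eigenvector of the Casimir operator $\ga-B_i\partial^i$. Therefore
$$
(\ga_\be-\ga_\al)(A_j\sigma)_\be=(B_i\partial^iA_{j-1}\sigma)_\be,\qquad
\ga_\be-\ga_\al=j(2m-j)-\epsilon(2y+\epsilon),
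$$
where $\be$ has degree $k-j$ and harmonic degree $\ell+\epsilon$. Fix $j\geq1$. If $\epsilon\neq0$, the difference $\ga_\be-\ga_\al$ tends to infinity with $\ell$. If $\epsilon=0$, then $j$ is even, and the difference is a nonzero constant because $m\notin\bN_+$.

By Lemma \ref{factor}, $B_i$ has norm $O(\ell^2)$ on harmonics of degree $\ell$ in $L^2(S^{n-1})$. By induction, $A_j=\sum_{|\kappa|=j}A_{j,\kappa}\partial_x^\kappa$, where $A_{j,\kappa}$ changes $\ell$ by at most $j$ and has norm $O(\ell^{2j})$. Such operators are continuous on $C^\infty(S^{n-1})$. So $A$ extends to classical symbols, and it is equivariant by density.

If there is no link, uniqueness follows from Corollary \ref{CorOne} and density. In the other cases of existence, Lemma \ref{blocks} shows that there is a link $\al\to\be$ such that no link starts at $\be$. We can then add to $A$ the composite of the projection onto $\cS_\al$, the operator $\Delta_{\al\be}$, and the quantization of $\cS_\be$. \qed

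\subsection{Proof of Theorem \ref{ThmCurved}}

Let $P\subset G$ be the stabilizer of the ray through a null vector $o\in\bR^{p+1,q+1}$. Let $W$ and $W^f$ be the fibres at $x=0$ of $\cU$ and $\Psi^\nu_{\la,\mu}$. These are $P$-modules. We write $\Gamma(W)$ and $\Gamma(W^f)$ for the sections of the bundles associated with the Cartan bundle of $M$.

\subsubsection{Decomposition of the associated bundle}

Lift $z$ to a $G$-invariant element of the tensor algebra of $\fg$, and substitute the constant vector fields of the Cartan connection. This gives a natural operator on sections of all associated bundles, which commutes with the maps induced by $P$-morphisms. For the Casimir element this is the construction of \cite{CSo}.

The bracket of two constant fields is the bracket of $\fg$ as soon as one of them lies in $\mathfrak p$. We may thus move the inversions to the right and the translations to the left exactly as in the flat case. Since $z$ commutes with dilations, each resulting term with a translation also contains an inversion, and so kills $\cS_\al(M)$. Hence the operator acts on $\cS_\al(M)$ by the same scalar as in the flat case.

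A metric $g$ in the conformal class identifies $\Gamma(W)$ with the completed sum of the $\cS_\al(M)$. The proof of Proposition \ref{blockdiag} then gives a triangular matrix $Q_g$. A change of metric acts by $\exp(\Upsilon^i\theta_i)$, where $\Upsilon$ is a constant multiple of the logarithmic derivative of the conformal factor. As the projectors $\Pi_\Omega$ are natural, the triangular matrices
$$
Q_{\hat g}^{-1}\exp(\Upsilon^i\theta_i)\,Q_g
$$
preserve the blocks. Their restrictions to $K$ are the transformation laws that define $\cE_K(M)$.

On $\Gamma(W^f)$, a change of metric acts by $\exp(\Upsilon^iB_i)=\exp(\Upsilon^i\theta_i)^f$. Using $Q_g^f$ and the scalars $F_\al$ as in Section \ref{ProofGen}, we obtain a natural isomorphism $\Gamma(W^f)\cong\bigoplus_K\cE_K(M)$, and likewise for its polynomial part. It remains to identify operators on $M$ with elements of $\Gamma(W^f)$.

\subsubsection{Odd dimensions}

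We use the ambient metric \cite[Chapter 2]{FG}. It has signature $(p+1,q+1)$ and is homogeneous of degree two on a thickening of the ray bundle of metrics. Its infinite jet along that bundle is natural up to homogeneous diffeomorphisms fixing the bundle. It can be chosen so that the dilation field $\mathbf T$ satisfies $\nabla\mathbf T=\Id$, and the ray bundle is then the zero set of $|\mathbf T|^2$.

Take a point $c$ of the ray bundle above $x\in M$, and a linear similarity $A$ from $\bR^{p+1,q+1}$ to the ambient tangent space at $c$, with $Ao=\mathbf T_c$. The pairs $(c,A)$, modulo dilations, are the adapted tractor frames, and they form the Cartan bundle \cite{CGo}. For $w$ near $o$, put
$$
\Phi(w)=\exp_c\big(A(w-o)\big).
$$

Consider the geodesic $\psi(r)=\exp_c(rA(w-o))$, and let $Y$ be the parallel transport of $Ao$ along it. Since $\nabla\mathbf T=\Id$, we have $\mathbf T=Y+r\dot\psi$. Hence $|\mathbf T|^2\circ\Phi=|w|^2$. The curvature tensor is annihilated by $\mathbf T$, so it vanishes on the pair $(\dot\psi,Y)$. Therefore $r(Y+\dot\psi)$ is a Jacobi field, and its value at $r=1$ gives $d\Phi_w(w)=\mathbf T$.

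Thus $\Phi$ maps the null cone to the ray bundle and commutes with dilations. It induces a chart of $M$ at $x$, with source in the flat model and with conformal differential at the origin. Ambient dilations preserve geodesics, so they leave this chart unchanged. A change of $A$ composes it with an element of $P$. We have attached to the points of the Cartan bundle, naturally and $P$-equivariantly, infinite jets of charts.

The full symbol of an operator at the origin of a chart depends only on the jet of the chart. Taking it in the above charts identifies $\Psi^\nu_{\la,\mu}(M)$ with $\Gamma(W^f)$, and $\cD_{\la,\mu}(M)$ with the polynomial part.

To quantize a classical symbol, pull it back by one of these charts, apply the flat quantization, and keep the full symbol at the origin. By $P$-equivariance, the result does not depend on the chart. Conversely, a natural quantization is equivariant on flat space. This proves (i).

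\subsubsection{Even dimensions}

Let the pair be non-exceptional. Formal transposition is natural and exchanges $a$ and $b$, so we may assume $a\notin\cR$. We use a curved form of the description of jets of densities in \cite{EG}.

On tractors of weight $w$, the tractor operator $D$ satisfies $X^AD_A=w(n+2w-2)$; see \cite{BEG}. A $\la$-density $\varphi$ has weight $a-h$. So the symmetric trace-free part of $D_{A_1}\cdots D_{A_k}\varphi$ has top component
$$
\prod_{j=0}^{k-1}2(a-h-j)(a-1-j)\cdot\varphi ,
$$
and the constant is nonzero. Symmetric trace-free tractors form an irreducible $\fg$-module, which is generated over $\mathfrak p$ by any vector with nonzero top component. On the flat model, the jets of $\varphi$ at the origin therefore map onto this module.

Keep only the graded pieces of depth $j=0,\dots,k$. The piece of depth $j$ has the dimension of $S^j\bR^n$ and, by homogeneity, involves at most $j$ derivatives of $\varphi$. Counting dimensions, we obtain an isomorphism on flat $k$-jets. On $M$ the same formula is triangular with the same leading terms. It thus identifies the $k$-jets of $\la$-densities with the bundle associated with the flat $k$-jets.

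By duality, the operators of order at most $k$ are identified with the part of $\Gamma(W^f)$ that is polynomial of degree at most $k$. For each cluster $K$, choosing $k$ large gives a natural map $\cE_K(M)\to\cD_{\la,\mu}(M)$. It multiplies principal symbols by nonzero constants, so the sum of these maps is an isomorphism.

Finally, let $a=b\in h+\bN_+$, so that $t=0$ and $d=2a$. The symbol $R^a$ is conformally invariant and has label $(n-1,1)$. This label is a cluster by itself, since its G-link is cut. A natural decomposition would then give a natural conformally invariant operator between densities with principal symbol $R^a$. Gover and Hirachi \cite{GH} proved that no such operator exists for even $n\geq4$ and $a>n/2$. \qed

\section{Examples}\label{Ex}

\subsection{Second-order operators}

For $n\geq3$, the links between polynomial symbols of degree at most two are as follows:
$$
\begin{array}{|c||c|c|c|c|c|}\hline
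n\de&2&h+1&n&n+1&n+2\\ \hline
\text{type}&\mathrm G&\mathrm L&\mathrm D&\mathrm D&\mathrm D\\ \hline
J_{\al\be}&0&\pm(h-1)&0&\pm1&0\\ \hline
\end{array}
$$
The condition $n(\la+\mu-1)\in J_{\al\be}$ reproduces the table of resonant weights in \cite[\S6.2]{DLO}. For all other weights with these values of $\de$, the two linked modules of symbols form one indecomposable summand.

\subsection{A block with four elements}

Let $n\geq4$ be even and $\de=1$. Then $I_\cD$ contains the chain (\ref{chain}) with $U=n-1$ and $V=1$. Its symbols have degrees $n$, $n-1$, $1$ and $0$. As modules they are the spaces of differential forms $\Omega^0$, $\Omega^1$, $\Omega^{n-1}$ and $\Omega^n$, the last two twisted by orientation. Here $t=2n\la$, and the indecomposable summands are
$$
\begin{array}{ll}
(\Omega^0),\ (\Omega^1,\Omega^{n-1}),\ (\Omega^n)&\text{if }\la=0,\\
(\Omega^0,\Omega^1),\ (\Omega^{n-1},\Omega^n)&\text{if }\pm n\la\in\{1,\dots,h-1\},\\
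(\Omega^0,\Omega^1,\Omega^{n-1},\Omega^n)&\text{otherwise.}
\end{array}
$$
By Theorem \ref{ThmD}, the modules $\cD_{\la,\la+1}$ fall into exactly $h+1$ isomorphism classes.

\end{document}
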